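\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{question}[theorem]{Question}

\newcommand{\bL}{\mathbf{L}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\Tscr}{\mathcal{T}}
\newcommand{\Fscr}{\mathcal{F}}
\newcommand{\Ascr}{\mathcal{A}}
\newcommand{\abar}{\mathbf{a}}
\newcommand{\xbar}{\mathbf{x}}
\newcommand{\ybar}{\mathbf{y}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\icl}{icl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\ext}{ext}

\begin{document}

\title[Quantifier elimination in a finite vocabulary]{Strongly minimal sets
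with quantifier elimination in a finite vocabulary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every countable strongly minimal theory with the definable
multiplicity property is a reduct of a strongly minimal theory that eliminates
both quantifiers and imaginaries in a fixed finite vocabulary. Starting from a
pure set, we obtain a strongly minimal algebra with finitely many operations
that eliminates quantifiers and imaginaries, is not locally modular, and
interprets no infinite group. So Zilber's conjecture fails even for theories
that have both elimination properties of algebraically closed fields. The proof
introduces a Hrushovski construction in which some relations are consequences
of others. A positive term in the predimension cancels them, and a small
cancellation argument recovers submodularity.
\end{abstract}

\maketitle

An algebraically closed field eliminates quantifiers and imaginaries, and it
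does so in a finite vocabulary. Hrushovski \cite{Hr93} refuted Zilber's
conjecture that a strongly minimal set is locally modular or interprets a
field, but his example has neither property. It does not eliminate quantifiers,
since its vocabulary is finite and relational and it is not
$\aleph_0$-categorical. Baldwin and Verbovskiy \cite{BV} proved that it does not
eliminate imaginaries, and that for many choices of $\mu$ its definable
functions are all essentially unary. They suggested that fields differ from the
counterexamples in their definable functions, and they recalled a question of
Baizhanov: must a strongly minimal theory that eliminates imaginaries in a
finite vocabulary define a field?

We show that the two elimination properties, even taken together, do not
separate fields from the counterexamples. Under a standard hypothesis they can
be added to any strongly minimal theory.

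\begin{theorem}[Main Results]\label{main}
Let $\tau$ consist of a constant $c$, a $6$-ary function symbol $f$ and a binary
relation symbol $P$. Let $T_0$ be a strongly minimal theory in a countable
vocabulary with the definable multiplicity property (DMP). There is a strongly
minimal $\tau$-theory $T$ with the following properties.
\begin{enumerate}
\item $T$ eliminates quantifiers.
\item $T$ eliminates imaginaries.
\item $T_0$ is a reduct of $T$: its symbols can be defined without parameters
so that every model of $T$ becomes a model of $T_0$.
\item If $T_0$ is the theory of an infinite set, then $T$ is not locally modular
and interprets no infinite group.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
There is a strongly minimal algebra with finitely many operations that
eliminates quantifiers and imaginaries, is not locally modular, and interprets
no infinite group. In each characteristic, the theory of algebraically closed
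fields has a proper strongly minimal expansion that eliminates quantifiers and
imaginaries in a finite vocabulary.
\end{corollary}

In particular, Baizhanov's question has a negative answer even when quantifier
elimination is added to the hypothesis. The function symbol cannot be avoided.
In a finite relational vocabulary, quantifier elimination implies
$\aleph_0$-categoricity, and so local modularity by a theorem of Zilber (see
\cite{Pi96}). We know of no earlier counterexample to Zilber's conjecture that
eliminates quantifiers in a finite vocabulary.

In a Hrushovski construction the type of a tuple $\xbar$ is determined by its
intrinsic closure, which is described by an existential formula $\gamma(\xbar)$.
We attach two long terms $u(\xbar)$, $v(\xbar)$ to each such formula and require
\[
\forall\xbar\ \bigl(P(u(\xbar),v(\xbar))\leftrightarrow\gamma(\xbar)\bigr).
\]
The usual predimension would count this instance of $P$ as a second condition on
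$\xbar$, independent of $\gamma$. So we add a term that cancels the instance in
any set containing the whole computation of $u$ and $v$. Two difficulties
result. The new predimension is not submodular on finite sets, and we must show
that it is submodular on finitely generated substructures. Also the formulas
$\gamma$ mention $P$, so the requirements are circular, and we must show that
they can be met by recursion.

We use several earlier ideas. The amalgamation method and the argument excluding
groups come from \cite{Hr93}, and the treatment of $T_0$ from Hrushovski's
fusion \cite{Hr92,BMZ}. We code finite sets by auxiliary symmetric relations, as
in Verbovskiy's example in an infinite vocabulary (see \cite[\S6]{BV}). Andrews
\cite{An} and Andrews and Mermelstein \cite{AM} obtain strongly minimal theories
in a finite vocabulary by making infinitely many auxiliary relations definable
with quantifiers. Prunescu \cite{Pr}, following Hemmerling and Ga{\ss}ner, uses
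a predicate to record the truth of existential formulas, in a structure built
for complexity theory. A predimension that is not submodular on all finite sets
appears in work of M\"uller and Tent \cite{MT}. Lemma~\ref{private} is modelled
on Greendlinger's lemma \cite{LS}.

Section~\ref{context} defines the terms and the predimension, and
Section~\ref{predim} proves submodularity. Section~\ref{templates} describes
finitely generated extensions by formulas and locates the solutions of these
formulas. Section~\ref{truth} carries out the recursion. In
Section~\ref{collapse} we bound the primitive extensions and obtain a strongly
minimal theory. Theorem~\ref{main} is proved in Section~\ref{elim}, and
Section~\ref{further} raises some questions.

\section{The Context}\label{context}

\subsection{The base theory}

Fix $T_0$ as in Theorem~\ref{main}. The DMP says that the Morley rank and degree
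of $\varphi(\ybar,\mathbf b)$ are guaranteed by some formula true of
$\mathbf b$. We may assume that $T_0$ eliminates quantifiers in a countable
relational vocabulary. Let $\MM$ be a monster model of $T_0$. We write $\rk$,
$\acl_0$ and $\dcl_0$ for rank and the two closures in $\MM^{eq}$. Until
Section~\ref{elim}, the word \emph{independent} refers to $T_0$. The following
lemma is standard \cite{Hr92,BMZ}.

\begin{lemma}\label{codes}
Let $K$ be a finite tuple of distinct elements and $D\subseteq\MM$. There are
$e\in\acl_0(D)$ and a formula $\varphi(\ybar,z)$ with $\varphi(K,e)$ such that,
whenever $\varphi(K',e')$ holds:
\begin{enumerate}
\item $\varphi(\ybar,e')$ has rank $\rk(K/D)$ and degree $1$, and $e'$ is a
canonical base of its generic type;
\item the entries of $K'$ are distinct, and $\rk(K'/K_0'e')\le\rk(K/DK_0)$ for
all corresponding subtuples $K_0'$ and $K_0$.
\end{enumerate}
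\end{lemma}

\begin{proof}
Let $e$ be a canonical base of the strong type of $K$ over $D$, so that
$\rk(K/K_0e)=\rk(K/DK_0)$. Take a formula in $\tp(K/e)$ of the same rank and of
degree $1$. Add conjuncts that witness distinctness and the algebraic
dependences, with explicit bounds on the number of solutions. This gives (2).
Distinct realizations of $\tp(e)$ give formulas whose intersection has smaller
rank. By the DMP, the definability of rank and compactness, one formula in
$\tp(e)$ guarantees this along with the rank and degree. Add it as a conjunct.
\end{proof}

A solution $K'$ is \emph{generic over} $X$ if $\rk(K'/Xe')=\rk(K/D)$. If in
addition it is independent from $Xe'$ over $X_0\subseteq X$, then
$e'\in\acl_0(X_0)$.

\subsection{Gates and tests}

Let $\tau^+$ consist of $\tau$, the vocabulary of $T_0$, and a relation symbol
$S^{m,l}_j$ for all $m,l,j\ge1$. We require $S^{m,l}_j$ to relate an $m$-element
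\emph{set} $F$ of $l$-tuples to a point $z$, and write $S(F,z)$. A
\emph{structure} is such a $\tau^+$-structure whose universe is a subset of
$\MM$, with the induced $T_0$-relations. We write $\gen X$ for the substructure
generated by $X$ under $c$ and $f$.

\begin{definition}
A \emph{gate} is a tuple $(a_1,\dots,a_6,f(a_1,\dots,a_6))$, with six
\emph{inputs} and an \emph{output}, or the tuple $(c)$, with output $c$ and no
inputs. An \emph{edge} is a gate, a pair in $P$, or an instance $S(F,z)$. It is
\emph{in} a set $C$ if all its points lie in $C$.

A \emph{source} of a finite set $C$ is a point of $C$ that is not the output of a
gate in $C$. Let $g(C)$ and $s(C)$ be the numbers of gates in $C$ and of sources
of $C$. A structure is \emph{sparse} if $g(C)\le|C|+3s(C)$ for all finite $C$.
\end{definition}

Put $c_0=c$ and $c_{i+1}=f(c,c_i,c,c,c,c)$. In a sparse structure the $c_i$ are
distinct, since a first repetition gives $j$ points with $j+1$ gates and no
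source. The $c_i$ are distinct in every structure we consider.

Fix a sequence $(n_k)_{k<\omega}$ in which every positive integer occurs
infinitely often, and put $R_k=160(k+1)n_k$. Fix an injection
$(k,\epsilon,p)\mapsto\iota(k,\epsilon,p)$ into the positive integers.

\begin{definition}
A \emph{test} is a pair $(k,\xbar)$, where $\xbar$ is an $n_k$-tuple. It has two
\emph{arms}, indexed by $\epsilon\in\{0,1\}$. An arm is the sequence of
$R_kn_k^4$ gates that compute
\[
w_0=c,\qquad
w_p=f(c_{\iota(k,\epsilon,p)},\,w_{p-1},\,x_{i_1},x_{i_2},x_{i_3},x_{i_4}).
\]
The sequence is divided into $R_k$ \emph{rounds}, and in each round
$(i_1,\dots,i_4)$ runs through $\{1,\dots,n_k\}^4$ in lexicographic order. The
first input of such a gate is its \emph{tag}, and the $x_i$ are \emph{labels}.
The \emph{midpoint} of an arm is the last output of round $R_k/2$. The
\emph{end} of the test is the pair of last outputs of its arms, and the test is
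\emph{positive} if its end lies in $P$. The test is \emph{from} $C$ if its labels
lie in $C$. It is \emph{in} $C$ if all its gates are.
\end{definition}

The tag of a gate determines $k$, $\epsilon$ and $p$. A whole round determines
the test. The four places for labels give the following property.
\begin{equation}\label{four}
\parbox{0.85\textwidth}{Given at most four sets, none containing all the labels
of a test, every round has a gate that is in none of them.}
\end{equation}

\begin{definition}
Let $C$ be finite, and let $D$ be a substructure or empty.
\begin{enumerate}
\item $C$ \emph{misses} a round if, for every $i$, some gate of the round with
$i_1=i$ is not in $C$.
\item $C$ is \emph{normal over $D$} if, for each test that is neither in $C$ nor
from $D$, it misses at least $R_k/4$ rounds in the second half of each arm.
\item Let $r(C/D)$ count the edges in $C$ that are not in $D$, and let $p(C/D)$
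count the positive tests in $C$ that are not from $D$. Put
\[
\delta(C/D)=\rk(C/D)-r(C/D)+p(C/D).
\]
We omit $D$ when it is empty.
\item $\bL_0$ is the class of sparse structures in which $\delta(C)\ge0$ for all
finite normal $C$.
\end{enumerate}
\end{definition}

Call a test \emph{short} for $C$ if it is from $C$ and $R_k\le4|C|$. The set $C$
misses every round of a test that is not from $C$. A round that is not missed has
a tag in $C$. So only the finitely many short tests matter in (2) and (3).
Hence normality is expressed by a quantifier-free formula, and $\bL_0$ is a
universal class. If $C$ is normal then so is $C\cap D$, and in general
$\delta(C/D)\le\delta(C)-\delta(C\cap D)$.

\section{The Predimension}\label{predim}

\subsection{Counting tests}

In a family of arms, a round or gate is \emph{private} if it shares no gate with
any other member.

\begin{lemma}\label{private}
In a sparse structure, every non-empty finite family of arms has a member in
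which more than three quarters of the rounds are private.
\end{lemma}

\begin{proof}
We may assume that all the arms have the same $k$ and $\epsilon$. Put $n=n_k$,
and let $\Lambda$ be the set of labels. Let $C$ consist of the points of their
gates and the $c_j$ up to their tags. All sources of $C$ lie in $\Lambda$, so the
gates in $C$ outnumber their outputs by at most $4|\Lambda|$. Call a gate of the
family \emph{merging} if another gate of the family has the same output. There
are at most $8|\Lambda|$ merging gates.

For a gate $g$, let $\sigma(g)$ consist of $g$ and the maximal run of non-merging
gates just before it. This run is the same on every arm through $g$, and
$\sigma(g)$ has at most $n$ labels.

Suppose every arm has at least $16n+2$ rounds that contain a merging gate. Let
$a$ be a label of some arm. For each such round of that arm, other than round
$1$, choose a gate with label $a$ in the preceding round, and let $g$ be the
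first merging gate from there on. Then $a$ is a label of $\sigma(g)$, and each
$g$ arises at most twice. So each $a\in\Lambda$ is a label of $\sigma(g)$ for
more than $8n$ merging gates $g$. But there are at most $8n|\Lambda|$ such pairs
$(a,g)$.

Thus some arm has at most $16n+1$ rounds with a merging gate. If two consecutive
rounds have none, the later one is private, since an arm sharing one of its gates
would share the whole earlier round. So at most $32n+3<R_k/4$ rounds of this arm
are not private.
\end{proof}

The next lemma shows that the positive term in $\delta$ is always paid for by
extra gates.

\begin{lemma}\label{count}
Let $U\subseteq C$ be finite subsets of a sparse structure, with every source of
$C$ in $U$. Let $\Gamma$ be a set of edges in $U$, and $\Tscr$ a finite set of
tests. Let $\Fscr$ be the set of positive tests in $C$ that do not belong to
$\Tscr$. Suppose each arm of a member of $\Fscr$ has at least $R_k/4$ rounds
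containing a gate outside $\Gamma$. Let the number of gates in $C$ outside
$\Gamma$ be $|C-U|+\kappa$. Then $\kappa\ge0$ and
\[
\delta(C)\le\rk(U)-|\Gamma|+|\Tscr|-\kappa/2 .
\]
If $\delta(C)=\rk(U)-|\Gamma|+|\Tscr|$, then $C-U$ is independent over $U$; the
gates in $C$ outside $\Gamma$ have distinct outputs, none in $U$; and every other
edge in $C$ outside $\Gamma$ is the end of a test and is not in $U$.
\end{lemma}

\begin{proof}
Let $\Ascr$ be a family of arms of members of $\Fscr$. Let $G$ be the set of
their gates outside $\Gamma$, $V$ the set of outputs of all their gates, and $Z$
the set of their last outputs. We show by induction on $|\Ascr|$ that
\[
|G|\ge|V-U|+|\Ascr|-|Z-U|.
\]
By Lemma~\ref{private}, some arm has a private gate $g\notin\Gamma$. Define
$G',V',Z'$ from the other arms. Each point of $V-(V'\cup U)$ is the output of a
gate in $G-G'$. This suffices if the last output of our arm is outside
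$Z'\cup U$. Otherwise let $g'$ be the first gate from $g$ onwards with output in
$V'\cup U$. Either $g'=g$ or the second input of $g'$ is outside $V'\cup U$. In
both cases $g'\in G-G'$, and it is the one further gate needed.

Now take all $2|\Fscr|$ arms. Each point of $C-(U\cup V)$ is the output of a gate
in $C$ outside $\Gamma\cup G$. Hence $\kappa\ge0$ and
$\kappa\ge2|\Fscr|-|Z-U|$. Let $q$ be the number of ends of members of $\Fscr$
that are not in $U$. Then $|Z-U|\le2q$, so $|\Fscr|\le q+\kappa/2$. We have
\[
r(C)=|\Gamma|+|C-U|+\kappa+q+q',
\]
where $q'$ counts the remaining edges that are not gates. Also
$p(C)\le|\Tscr|+|\Fscr|$ and $\rk(C)\le\rk(U)+|C-U|$. Both assertions follow.
\end{proof}

\subsection{Admissible sets}

\begin{definition}
A subset $E$ of a structure $N$ is \emph{admissible} if:
\begin{enumerate}
\item[(A1)] $N$ is \emph{free over} $E$: that is, $N=\gen E$, and every gate not
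in $E$ has its output outside $E$ and is the only gate with that output;
\item[(A2)] the midpoints of a test not in $E$ lie outside $E$ and are not
midpoints of any other test;
\item[(A3)] every edge not in $E$ is a gate or the end of a test;
\item[(A4)] $N-E$ is independent over $E$.
\end{enumerate}
\end{definition}

Assume (A1). A point outside $E$ is the output of a unique gate, \emph{its gate},
and we may argue by induction on its height as a term over $E$. If
$E'\supseteq E$ and the gate of each point of $E'-E$ is in $E'$, then $N$ is free
over $E'$. Conditions (A3) and (A4) pass to all supersets.

An arm \emph{leaves} $E$ at its first gate that is not in $E$. From there on its
outputs lie outside $E$. Any arm that has one of these points as an output agrees
with the given arm backwards as far as that first gate. We call this
\emph{tracing back}. So if (A2) also holds, the arms of the tests not in $E$ are,
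from their midpoints on, disjoint from $E$ and from each other. It follows that
$E$ is normal if it is finite, and that $C\cap E$ is normal whenever $C$ is.

\begin{lemma}\label{closure}
Let $N$ be free over $E$.
\begin{enumerate}
\item If an arm leaves $E$ in its first quarter, then its midpoint is outside $E$
and is not a midpoint of any other test.
\item Take all tests having an arm whose first quarter is in $E$. Add to $E$ the
points of their gates and the $c_j$ up to their tags. The resulting set satisfies
{\rm(A1)} and {\rm(A2)}, and it is finite if $E$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), trace back through round $R_k/2$. In (2), the gate of each added point
is in the new set. A test not in the new set satisfies (1) on both arms. Its
midpoints have not been added, since an added point with the same tag would be a
midpoint of another test.
\end{proof}

\begin{lemma}\label{restrict}
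Let $E$ be admissible in $N$, and let $X$ be generated by a subset $U$ of $E$.
Then $E\cap X$ is admissible in $X$ and is generated from $U$ by gates in $E$.
The gate of each point of $X-E$ is in $X$. If $Y$ is also generated by a subset
of $E$, then so is $X\cap Y$.
\end{lemma}

\begin{proof}
A point of $X-U$ is the output of a gate in $X$. If the point is in $E$, so is
that gate, and otherwise the gate is unique. By tracing back, a test not in $E$
whose end is in $X$ is from $X$. The other conditions are inherited. The last
assertion follows by induction on height.
\end{proof}

\begin{lemma}\label{chain}
If $E$ is admissible in $N$, there is a continuous well-ordered chain of
admissible sets $E_i$ from $E$ to $N$, chosen using only $c$ and $f$, in which
each step adds either one point that is not a midpoint or the remaining outputs
of one test from $E_i$. Apart from gates, the only possible new edge in $E_{i+1}$
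is the end of that test. Each new point lies on at most two edges in $E_{i+1}$.
\end{lemma}

\begin{proof}
If $E_i\ne N$, take a gate with inputs in $E_i$ and output $w\notin E_i$. If $w$
is not a midpoint, add it. Otherwise $w$ is a midpoint of a unique test, and this
test is from $E_i$ by (A1). If its tags all lie in $E_i$, add the outputs of its
arms. If not, add the first $c_j\notin E_i$, which is not a midpoint. In each
case (A1) and (A2) are preserved, and they hold at limits. The only new gates are
the gates of the new points. A new point lies on its own gate and at most on the
next gate of its arm or on the end of the test.
\end{proof}

\begin{lemma}\label{sources}
Let $E$ be admissible and $C$ finite. Let $s$ be the number of sources of $C$
outside $E$. Let $u$ be the number of positive tests not in $E$ for which the
second half of some arm is in $C$. Then at most $|C-E|+u-s/2$ edges are in $C$
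and not in $E$. If $s=0$, each of them is a gate or the end of one of these $u$
tests. If $C$ is normal, then
\[
\delta(C)\ge\delta(C\cap E)+s/2 .
\]
\end{lemma}

\begin{proof}
Exactly $|C-E|-s$ of the edges are gates. Each of the others is the end of a test
not in $E$. If this is not one of the $u$ tests, then on each arm the last gate
that is not in $C$ lies in the second half. Its output is a source of $C$. These
sources are distinct for distinct arms, so there are at most $s/2$ such tests. If
$C$ is normal, the $u$ tests are in $C$. Finally,
$\rk(C)=\rk(C\cap E)+|C-E|$ by (A4).
\end{proof}

\subsection{Strong substructures}

We now work in $\bL_0$, and abbreviate `finitely generated' to f.g.

\begin{lemma}\label{deltaA}
Let $A\in\bL_0$ be f.g. Every finite subset of $A$ lies in a finite admissible
set. All finite admissible sets have the same predimension, which we denote by
$\delta(A)$.
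\end{lemma}

\begin{proof}
Start with any finite generating set, and enlarge it by adding, one at a time,
outputs of gates whose inputs are present. This creates no sources and does not
decrease $g(C)-|C|$. By sparseness this number reaches a maximum, and then $A$ is
free over $C$. By Lemma~\ref{closure}, the finite sets $C$ satisfying (A1) and
(A2) are cofinal. They are normal.

Let $U$ be a finite normal generating set with $\delta(U)$ least. For any such
$C\supseteq U$, apply Lemma~\ref{count} with all the edges and positive tests in
$U$. We get $\delta(C)\le\delta(U)$, and so equality. As $C$ is arbitrary, $U$
satisfies (A3) and (A4), and hence each such $C$ is admissible. If $C'$ is any
finite admissible set, take $C\supseteq U\cup C'$. Lemma~\ref{sources} gives
$\delta(C')\le\delta(C)=\delta(U)$, so $\delta(C')=\delta(U)$.
\end{proof}

\begin{lemma}\label{ineq}
Let $D,X,Y,X_i$ be f.g.\ substructures of $N\in\bL_0$. In {\rm(1)} we also allow
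$D=\emptyset$.
\begin{enumerate}
\item If $C$ is finite and normal over $D$, then
$\delta(\gen{D\cup C})-\delta(D)\le\delta(C/D)$. If equality holds, then
$D\cup C$ satisfies {\rm(A1), (A3), (A4)} in $\gen{D\cup C}$, and each edge in
$D\cup C$ is in $D$ or in $C$.
\item Let $z\notin D$, and let $\Gamma_0$ be empty or consist of one $S$-edge
through $z$ in $D\cup\{z\}$. Then
$\delta(\gen{D,z})-\delta(D)\le\rk(z/D)-|\Gamma_0|$. If equality holds, then
$D\cup\{z\}$ is admissible in $\gen{D,z}$, and its only edges through $z$ are
those of $\Gamma_0$.
\item $X\cap Y$ is f.g., and
$\delta(\gen{X\cup Y})\le\delta(X)+\delta(Y)-\delta(X\cap Y)$. If equality holds,
then $X\cup Y$ is admissible in $\gen{X\cup Y}$, each edge in $X\cup Y$ is in $X$
or in $Y$, and $X$ is independent from $Y$ over $X\cap Y$.
\item If $T_0$ is the theory of an infinite set, then
\[
\delta(\gen{X_0\cup\dots\cup X_3})\le
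\sum_{\emptyset\ne I\subseteq\{0,1,2,3\}}(-1)^{|I|+1}\,
\delta\Bigl(\bigcap_{i\in I}X_i\Bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In each case let $C'$ be a large finite admissible subset of the generated
structure. By Lemma~\ref{restrict}, its trace on each given substructure, and on
each intersection, is admissible there. We apply Lemma~\ref{count} to $C'$.

In (1), take $U=(C'\cap D)\cup C$, with the edges and positive tests that are in
$C'\cap D$ or in $C$. Any other positive test in $C'$ has a label
$x_i\notin D$. Each round missed by $C$ has a gate with first label $x_i$ that is
not in $C$, and this gate is not in $D$. So the lemma applies. For large $C'$ we
have $\rk(C/C'\cap D)=\rk(C/D)$, and the bound is $\delta(D)+\delta(C/D)$.

In (2), take $U=(C'\cap D)\cup\{z\}$, with the edges and positive tests in
$C'\cap D$ and the edges of $\Gamma_0$. In (3) and (4), let $U$ be the union of
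the traces, and take the edges and positive tests that are in some trace. The
hypothesis holds by \eqref{four}. The bounds follow by inclusion--exclusion,
using the submodularity of $\rk$ in (3).

In the cases of equality, Lemma~\ref{count} gives its conclusions for all large
$C'$. In (2) and (3), condition (A2) follows from Lemma~\ref{closure}(1), since a
test that is not from one of the given substructures leaves their union (with $z$
added, in (2)) in its first round.
\end{proof}

\begin{definition}
A substructure $M$ of $N\in\bL_0$ is \emph{strong}, written $M\le N$, if
$\delta(C)\ge\delta(C\cap M)$ for every finite normal $C\subseteq N$. For finite
$Y\subseteq N$, let $d(Y)$ be the least value of $\delta(X)$ for f.g.\
$X\supseteq Y$.
\end{definition}

The relation $\le$ is transitive. Intersections and directed unions of strong
substructures are strong. The pairs $M\le N$ form an elementary class.

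\begin{lemma}\label{strong}
Let $N\in\bL_0$.
\begin{enumerate}
\item A f.g.\ $D$ is strong if and only if $\delta(X)\ge\delta(D)$ for all f.g.\
$X\supseteq D$.
\item If $C$ is a finite admissible subset of $N$ and $X\subseteq N$ is f.g.,
then $\delta(X)\ge\delta(\gen{C\cap X})$, with equality only if
$X=\gen{C\cap X}$.
\item Each finite $Y$ lies in a least f.g.\ substructure $\icl(Y)$ with
predimension $d(Y)$, and this substructure is strong.
\item Let $M\le N$. Then $M$ is a directed union of f.g.\ strong substructures.
If $C$ is finite and normal over $M$, then $\delta(C/M)\ge0$. If
$\delta(C/M)=0$, then $\gen{M\cup C}\le N$, and the conclusions of equality in
Lemma~\ref{ineq}(1) hold over $M$.
\item If $M\le N$ or $M=\emptyset$, and the finite set $C$ has $s$ sources
outside $M$, then
\begin{equation}\label{relsparse}
g(C)-g(C\cap M)\le|C-M|+s .
\end{equation}
\end{enumerate}
\end{lemma}

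\begin{proof}
(1) For one direction take a finite admissible subset of $X$ containing
generators of $D$. The other direction is Lemma~\ref{ineq}(1).

(2) Take a finite admissible $Z\subseteq X$ containing $C\cap X$. By
Lemmas~\ref{sources} and~\ref{ineq}(1),
$\delta(Z)\ge\delta(C\cap X)\ge\delta(\gen{C\cap X})$. If equality holds, $Z$ has
no sources outside $C$, so $Z\subseteq\gen{C\cap X}$ by induction on height.

(3) By Lemma~\ref{ineq}(3), the substructures attaining $d(Y)$ are closed under
intersection. By (2), one of them contains only finitely many others.

(4) For finite $Y\subseteq M$, the closure $\icl(Y)$ computed in $M$ is strong in
$N$. For all large $D$ of this form, $C$ is normal over $D$ and
$\delta(C/D)=\delta(C/M)$. Apply Lemma~\ref{ineq}(1) and pass to the union.

(5) Let $C'\supseteq C$ be a finite admissible subset of $\gen C$. Let $U$
consist of $C'\cap M$ and the $s$ sources. Lemma~\ref{count}, with the edges and
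positive tests in $C'\cap M$, gives
$\delta(C')\le\delta(C'\cap M)+s-\kappa/2$. So $\kappa\le2s$. On the other hand,
$\kappa\ge g(C)-g(C\cap M)-(|C-M|-s)$.
\end{proof}

By Lemma~\ref{ineq}(2) and (3), $d$ is the dimension function of a pregeometry.

\section{Templates and their Copies}\label{templates}

\begin{definition}
Let $A\in\bL_0$ be f.g. It is a \emph{primitive} extension of a proper f.g.\
substructure $D$ if $\delta(A)=\delta(D)$ and $\delta(X)>\delta(D)$ for all f.g.\
$X$ strictly between them. A \emph{template} is a triple $(A,D,\abar)$ of one of
two kinds.
\begin{enumerate}
\item \emph{Pointed}: $D=\emptyset$, $\abar$ is a non-empty tuple, and
$A=\icl(\abar)$.
\item \emph{Primitive}: $\abar$ is empty, $A$ is a primitive extension of $D$,
and $A\cap\acl_0(D)=D$.
\end{enumerate}
\end{definition}

\begin{construction}\label{data}
We extract finite data from a template. Take a finite admissible $C\subseteq A$
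containing $\abar$ and generators of $D$. By Lemma~\ref{restrict}, $D\cup C$
satisfies (A1), (A3) and (A4), and every edge in it is in $D$ or in $C$. So only
finitely many tests not from $D$ have the first quarter of an arm in $D\cup C$.
Lemma~\ref{closure} gives a finite $K\subseteq A-D$ containing $\abar$ such that
$D\cup K$ is admissible. Only finitely many edges in $D\cup K$ meet $K$, since
each is in $C$, or is the gate of a point of $K-C$, or is an end through such a
point. Shrink $K$ so that it is \emph{minimal} with $D\cup K$ admissible and
$\abar\subseteq K$.

Let $B$ be the set of points of $D$ on edges in $D\cup K$ that meet $K$. Call a
test \emph{inner} if it is in $D\cup K$ and is not from $D$. An inner test has a
label in $K$, which occurs in every round alongside each other label. So its
labels lie in $B\cup K$, and there are finitely many inner tests. Let $W$ consist
of $B\cup K$ and the points of their gates. By following the arms, we see that
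each point of $W\cap D$ is the value of a term in $B$. By (A2), $W$ is normal
over $D$.

For a primitive template, choose $\varphi(\ybar,z)$ for $K$ and $D$ by
Lemma~\ref{codes}. For a pointed template, $W=K$, and we choose $\varphi(\ybar)$
in the $T_0$-type of $K$ over $\emptyset$. We require that it satisfies
Lemma~\ref{codes}(2) and that all its solutions of rank $\rk(K)$ realize that
type. In this case the parameter $e$ below is to be ignored.
\end{construction}

We have $\delta(W/D)=\delta(A)-\delta(D)$. One inequality is
Lemma~\ref{ineq}(1). For the other, take a large finite admissible $C$ and use
Lemma~\ref{sources}:
\[
\delta(A)=\delta(C)\ge\delta(C\cap(D\cup K))\ge\delta(D)+\delta(W/D).
\]
For $K_0\subseteq K$ put $W_0=(W\cap D)\cup K_0$ and
$\Delta(K_0)=\delta(W/D)-\delta(W_0/D)$. So $\Delta(K_0)$ is $\rk(K/DK_0)$, minus
the number of edges in $D\cup K$ that meet $K-K_0$, plus the number of positive
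inner tests not in $D\cup K_0$. If $\abar\subseteq K_0$ and $W_0$ is normal over
$D$, then Lemma~\ref{ineq}(1) gives
\begin{equation}\label{Delta}
\Delta(K_0)\le\delta(A)-\delta(\gen{D\cup K_0})\le0 .
\end{equation}
For a primitive template, $\Delta(\emptyset)=0$.

\begin{definition}
A \emph{copy} of the template in $N$, with parameter $e\in\MM^{eq}$, is an
injection $h\colon W\to N$ such that:
\begin{enumerate}
\item[(C1)] the gates and $P$-edges in $hW$ are exactly the images of those in
$W$, and each $S$-edge in $W$ that meets $K$ maps to an $S$-edge;
\item[(C2)] $h$ preserves all equations and inequations among the points of $W$
and the points of the gates of the tests short for $W$, regarded as terms in $W$;
\item[(C3)] $\varphi(hK,e)$ holds.
\end{enumerate}
The \emph{base} of a copy of a primitive template is $(hB,e)$, with $hB$ regarded
as a tuple. The base is \emph{over} $M$ if $hB\subseteq M$ and
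$e\in\acl_0(M)$. When we say that copies are disjoint, or that a copy meets or
lies in a set, we refer to $hK$.
\end{definition}

These conditions form one quantifier-free formula. The set $h(W\cap D)$ is given
by terms in $hB$. By (C2), for $W_1\subseteq W$, a test from $W$ is in $W_1$
exactly when its image is in $hW_1$, and the same holds for the requirement that
normality places on the test.

\begin{lemma}\label{transfer}
Let $h$ be a copy of a primitive template, and let $M$ be a substructure that
contains $hB$ and is disjoint from $hK$. Suppose $N$ is free over $E=M\cup hK$,
and every gate in $E$ is in $M$ or is the image of a gate in $W$. Then $E$
satisfies {\rm(A2)}. The tests in $E$ that are not from $M$ are the images of the
inner tests.
\end{lemma}

\begin{proof}
Let $t$ be a test not from $M$. If both arms leave $E$ in their first quarter,
Lemma~\ref{closure}(1) applies. Otherwise $t$ has a label in $hK$, and the gates
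with this label show that $t$ is the image of a test $t_0$ that is short for $W$.

By (C2), a point of $t$ lies in $hK$, or in $hB$, exactly when the corresponding
point of $t_0$ lies in $K$, or in $B$. The output of a gate lies in $M$ exactly
when its inputs all do or the output lies in $hB$. The same holds for $D$ and
$B$. So, by induction along the arms, a point of $t$ lies in $E$ exactly when the
corresponding point of $t_0$ lies in $D\cup K$.

Thus if $t$ is not in $E$, its midpoints are outside $E$. Another test sharing one
of them is also the image of a short test, by Lemma~\ref{closure}(1). Then (C2)
contradicts (A2) for $D\cup K$.
\end{proof}

\begin{lemma}\label{dichotomy}
Let $M\le N\in\bL_0$, and let $h$ be a copy with $h(B\cup\abar)\subseteq M$ and
$e\in\acl_0(M)$.
\begin{enumerate}
\item If the template is pointed, then $hK\subseteq M$.
\item If it is primitive, then either $hK\subseteq M$ or $hK\cap M=\emptyset$. In
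the second case $hK$ is a generic solution of $\varphi(\ybar,e)$ over $M$, and
$X=\gen{M\cup hK}$ is strong in $N$. The set $M\cup hK$ is admissible in $X$, and
its edges are those in $M$ and the images of those in $W$ that meet $K$. If $M$
is f.g., then $\delta(X)=\delta(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $K_0=K\cap h^{-1}M$, so that $hW\cap M=hW_0$. The set $hW$ is normal over
$M$, because $W$ is normal over $D$. Also $W_0$ is normal over $D$, since a test
from $W_0$ that is in $W$ has its image in $M$ and so is in $W_0$. By
Lemma~\ref{strong}(4) and (C1),
\begin{equation}\label{copyineq}
0\le\delta(hW/M)\le\Delta(K_0)+\rk(hK/M)-\rk(K/DK_0).
\end{equation}
So far we have not used the assumption on $e$. With it, Lemma~\ref{codes}(2)
gives $\rk(hK/M)\le\rk(K/DK_0)$. Hence equality holds throughout
\eqref{Delta} and \eqref{copyineq}.

So either $\gen{D\cup K_0}=A$, or the template is primitive and $K_0=\emptyset$.
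In the first case $K$ is generated from $B\cup K_0$ by gates in $B\cup K$, and
therefore $hK\subseteq M$. In the second, apply Lemmas~\ref{strong}(4),
\ref{ineq}(1) and~\ref{transfer}.
\end{proof}

The next lemma says that evaluating terms freely creates no copies over old
points. It is what breaks the circularity described in the introduction. It does
not assume that $N\in\bL_0$.

\begin{lemma}\label{locate}
Let $E$ be admissible in $N$, and let $h$ be a copy with
$h(B\cup\abar)\subseteq E$. Suppose $hK-E$ is independent over $E\cup\{e\}$. (This
is automatic if the template is pointed or if $e\in\acl_0(E)$.) Then
$hW\subseteq E$.
\end{lemma}

\begin{proof}
Put $K_0=K\cap h^{-1}E$ and $K_1=K-K_0$. We show that $D\cup K_0$ is admissible in
$A$. By Lemma~\ref{codes}(2), $K_1$ is independent over $D\cup K_0$, which gives
(A4). A gate in $D\cup K$ that meets $K_1$ maps to a gate not in $E$. So its
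output is in $K_1$, and no other gate has that output.

Call an inner test \emph{loose} if it is not in $D\cup K_0$. Its image is not in
$E$, so no point of its arms from the midpoints on lies in $B\cup K_0$. Each arm
has a gate in its second half with a label in $K$. The second input of that gate
lies in $B\cup K$, and so in $K_1$. Moving forwards and backwards along the arm,
we see that all its points from the midpoint on lie in $K_1$. Hence $W_0$ is
normal over $D$, and $\Delta(K_0)\le0$ by \eqref{Delta}.

Apply Lemma~\ref{sources} to $C=h(B\cup K)$. Each of the $u$ tests is the image of
a short test with a midpoint in $K_1$. That test is inner by (A2), and it is
loose and positive. The edges in $D\cup K$ that meet $K_1$ map to edges in $C$
that are not in $E$. Therefore
\[
0\ge\Delta(K_0)\ge|K_1|-(|K_1|+u-s/2)+u=s/2 .
\]
So $s=0$. By induction on height over $E$, the set $K_1$ is generated from
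$B\cup K_0$, and (A1) follows. The statement about $s=0$ in Lemma~\ref{sources}
gives (A3). For (A2) we need only consider a loose test. Its midpoints lie in
$K_1$. Another test sharing one of them would be inner, and the two images would
contradict (A2) for $E$.

By the minimality of $K$ we conclude that $K_0=K$. Now the image of each inner
test has a gate of its second half in $E$, so the whole test is in $E$.
\end{proof}

\section{Tests as Truth Values}\label{truth}

For each pointed template, let $\gamma(\xbar)$ be the existential formula saying
that there is a copy $h$ with $h\abar=\xbar$. We call $hK$ a \emph{witness}. There
are countably many such formulas. List them all as $\gamma_k$, with repetitions
allowed, so that $\gamma_k$ has $n_k$ free variables.

\begin{definition}
$\bL$ is the class of those $N\in\bL_0$ in which each test $(k,\xbar)$ is positive
if and only if $N\models\gamma_k(\xbar)$.
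\end{definition}

The class $\bL$ is elementary. By Lemma~\ref{dichotomy}(1), each $\gamma_k$ is
absolute between $M$ and $N$ when $M\le N$. So $\bL$ is closed under strong
substructures and unions of strong chains.

\begin{lemma}\label{unique}
Let $E$ and $E'$ be admissible in $N,N'\in\bL$. A $T_0$-elementary bijection
$E\to E'$ that preserves edges in both directions extends to an isomorphism
$N\to N'$.
\end{lemma}

\begin{proof}
By (A1) it extends to an isomorphism for $c$ and $f$, which is $T_0$-elementary by
(A4). We show by induction along the chain of Lemma~\ref{chain} that it preserves
edges. When a test $(k,\xbar)$ is added to $E_i$, all witnesses for
$\gamma_k(\xbar)$ lie in $E_i$ by Lemma~\ref{locate}, and likewise in $N'$. So
the test is positive on both sides or on neither.
\end{proof}

\begin{lemma}\label{complete}
Let $M\in\bL$, and let $E\supseteq M$ be a subset of $\MM$ equipped with edges.
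Assume that the edges in $M$ are the given ones and that the gates form a partial
function. We also allow $M=E=\emptyset$. Let $N$ be the algebra free over $E$,
with $N-E$ independent over $E$. Suppose that:
\begin{enumerate}
\item[(E1)] $E$ satisfies {\rm(A2)} in $N$;
\item[(E2)] inequality \eqref{relsparse} holds for all finite $C\subseteq E$;
\item[(E3)] $\delta(C/M)\ge0$ for all finite $C\subseteq E$ that are normal over
$M$.
\end{enumerate}
Then there is a unique way to extend $P$ so that $E$ is admissible and each test
$(k,\xbar)$ not in $E$ is positive exactly when $\gamma_k(\xbar)$ holds. The
resulting structure $N$, the \emph{completion} of $E$, lies in $\bL_0$, and
$M\le N$ if $M\neq\emptyset$. It lies in $\bL$ if and only if
\begin{enumerate}
\item[(E4)] each test $(k,\xbar)$ that is in $E$ and not from $M$ is positive
exactly when $\gamma_k(\xbar)$ has a witness in $E$.
\end{enumerate}
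\end{lemma}

\begin{proof}
Take the chain of Lemma~\ref{chain}, which uses only $c$ and $f$. When
$(k,\xbar)$ is added to $E_i$, declare it positive exactly when $\gamma_k(\xbar)$
has a witness in $E_i$. This depends only on the algebra, the $T_0$-relations and
the edges in $E_i$, which are already determined. In the resulting structure each
$E_i$ is admissible. By Lemma~\ref{locate} there are no further witnesses. So our
choices are correct, and they are forced.

For normal $C\subseteq N$, Lemma~\ref{sources} and (E3) give
$\delta(C)\ge\delta(C\cap E)\ge\delta(C\cap M)\ge0$.

It remains to check sparseness. Replacing $C$ by $C\cap E$ does not decrease
$g(C)-|C|$ and does not increase $s(C)$. So assume $C\subseteq E$, with $s$
sources outside $M$. By (E2), at most $2s$ of the gates in $C$ that are not in $M$
have their output in $M$. Hence $s(C\cap M)\le s(C)+s$. Lemma~\ref{strong}(5),
applied in $M$, gives $g(C\cap M)\le|C\cap M|+s(C\cap M)$. With (E2) this yields
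$g(C)\le|C|+s(C)+2s\le|C|+3s(C)$.

The last assertion follows from Lemma~\ref{locate} and the absoluteness of the
$\gamma_k$.
\end{proof}

\begin{construction}\label{four-ext}
We use four kinds of completion.

(1) The completion $O$ of $\emptyset$ lies in $\bL$. In any member of $\bL$, the
substructure $\gen\emptyset$ has predimension $0$ and has $\emptyset$ as an
admissible subset, by Lemmas~\ref{ineq}(1) and~\ref{closure}(1). So it is strong
and isomorphic to $O$.

(2) \emph{One-point extensions.} Let $M\in\bL$ and $E=M\cup\{z\}$. Add no edge,
or, if $z\notin\acl_0(M)$, at most one edge $S(F,z)$ with $F$ taken from $M$. A
test not from $M$ leaves $E$ in its first round. Conditions (E1)--(E4) follow.

(3) \emph{Free amalgams.} Let $D\le M$ and $D\le A$ in $\bL$, with
$A\cap\acl_0(D)=D$. Place $A$ independent from $M$ over $D$, so that $A\cap M=D$.
Let $E=M\cup A$, with the edges of $M$ and of $A$. Condition (E1) holds by
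\eqref{four} and Lemma~\ref{closure}(1). Conditions (E2) and (E3) follow from
Lemma~\ref{strong} applied to $C\cap A$ over $D$. By symmetry $A$ is also strong
in the completion, so (E4) holds.

(4) \emph{Generic copies.} Let $M\in\bL$. Take a primitive template and a base
$(B',e)$ over $M$ with $\varphi(\ybar,e)$ consistent. Define $h$ on $W\cap D$ by
terms in $B'$, and let $hK$ be a generic solution over $M$. It is disjoint from
$M$ by Lemma~\ref{codes}(2). Give $E=M\cup hK$ the edges of $M$ and the images of
the edges in $W$ that meet $K$. \emph{Suppose} that $h$ is injective and satisfies
(C1) and (C2) in the algebra free over $E$. Then (E1) holds by
Lemma~\ref{transfer}. The inequalities (E2) and (E3) depend only on $C\cap hW$,
which is normal over $M$ if $C$ is. They follow from the same inequalities for
$h^{-1}C$ over $D$ in $A$, because genericity and Lemma~\ref{codes}(2) give
$\rk(hK_0/M)\ge\rk(K_0/D)$ for all $K_0\subseteq K$.
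\end{construction}

\section{The Strongly Minimal Theory}\label{collapse}

\subsection{Bounding the copies}

A \emph{code} is the formula that defines the copies of some primitive template.
There are countably many codes. We list them in order type $\omega$ and fix a
template for each, writing $K_\alpha$ for the set $K$ of the code $\alpha$. We use
repeatedly that a f.g.\ structure is countable, so that it is disjoint from some
member of any uncountable family of disjoint copies.

\begin{lemma}\label{many}
For each code $\alpha$ there is an integer $m(\alpha)$ with the following
properties. Suppose $N\in\bL_0$ has more than $m(\alpha)$ disjoint copies of
$\alpha$ with base $(B',e)$.
\begin{enumerate}
\item $e$ is $T_0$-algebraic over the union of the copies.
\item If $M\le N$ and all the copies meet $M$, then the base is over $M$.
\item If $E$ is admissible in $N$, then $hW\subseteq E$ for each of the copies.
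\end{enumerate}
\end{lemma}

\begin{proof}
(1) If there is no bound, compactness gives uncountably many disjoint copies, with
union $Y$, such that $e\notin\acl_0(Y)$. Choose a finite $Y_0\subseteq Y$ with
$\rk(e/Y_0)=\rk(e/Y)$. Choose a f.g.\ $Z\le N$ containing $B'\cup Y_0$ with
$\rk(e/Z)=\rk(e/N)$. Take a copy $hK$ disjoint from $Z$. By \eqref{copyineq},
\[
\rk(hK/Ze)=\rk(hK/Z)\ge\rk(K/D).
\]
So $hK$ is generic over $Y_0$. It is independent from $e$ over $Y_0$, so
$e\in\acl_0(Y_0)$, a contradiction.

(2) Again by compactness, it suffices to treat uncountably many copies. By (1)
there is a finite $Y\supseteq B'$ with $e\in\acl_0(Y)$. Choose a f.g.\ $M_1\le M$
that minimizes $d(M_1\cup Y)-\delta(M_1)$, and put $Z=\icl(M_1\cup Y)$. Take a
copy $hK$ disjoint from $Z$, and a f.g.\ $M_2\le M$ that contains $M_1$ and meets
$hK$. For $X=\gen{M_2\cup Z}$ we have
\[
\delta(X)\le\delta(M_2)+\delta(Z)-\delta(M_2\cap Z)
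\le\delta(M_2)+\delta(Z)-\delta(M_1)\le d(M_2\cup Y).
\]
So $X$ is strong and equality holds in Lemma~\ref{ineq}(3). By
Lemma~\ref{dichotomy}, $hK\subseteq X$, and then $hK\subseteq M_2-Z$ by
Lemma~\ref{locate}. Each point of $B'$ lies on an edge in $M_2\cup Z$ that meets
$hK$. This edge is in $M_2$, so $B'\subseteq M$. Also $hK$ is generic over $Z$ and
independent from $Z$ over $M_2\cap Z$. So $e\in\acl_0(M)$.

(3) Let $E_i$ be the first set in the chain of Lemma~\ref{chain} that contains
$B'$. The sets $hK-E_i$ are disjoint parts of a set independent over $E_i$. So all
but at most $\rk(e)$ of them are independent over $E_i\cup\{e\}$, and those copies
lie in $E_i$ by Lemma~\ref{locate}. The rank of $e$ is bounded in terms of
$\alpha$. If $m(\alpha)$ is large, (1) gives $e\in\acl_0(E_i)$, and so
$hW\subseteq E_i$ for every copy. If $i>0$, some point of $B'$ was added at step
$i$ and lies on at most two edges in $E_i$. But each copy has its own edge through
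this point, namely one in $B'\cup hK$ that meets $hK$. So $i=0$ if
$m(\alpha)\ge2$.
\end{proof}

\begin{lemma}\label{interfere}
For codes $\alpha,\beta$ and $l<\omega$ there is an integer $m(\alpha,\beta,l)$
with the following property. Let $M\le N$ in $\bL$, where $M\models T_0$ and $M$
has at most $l$ disjoint copies of $\alpha$ with any one base. Let
$K''\subseteq K'$ be copies of $\beta$ and $\alpha$ respectively, disjoint from
$M$ and with bases over $M$. Then $M$ has at most $m(\alpha,\beta,l)$ disjoint
copies of $\beta$ with the base of $K''$.
\end{lemma}

\begin{proof}
Otherwise, by compactness, we may assume that $M$ has uncountably many. Take a
f.g.\ $D\le M$ with both bases in $\dcl_0(D)$ and their real parts in $D$. By
Lemma~\ref{dichotomy}, $\gen{D\cup K'}$ and $\gen{D\cup K''}$ are strong. Each
meets the other copy, so they are equal. By Lemmas~\ref{dichotomy}
and~\ref{unique}, each of our copies of $\beta$ in $M$ that is disjoint from $D$
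generates an isomorphic extension of $D$. That extension is therefore also
generated by a copy of $\alpha$ with the base of $K'$.

Given finitely many such copies of $\alpha$, take a f.g.\ $Z\le M$ containing them
and $D$, and use a copy of $\beta$ disjoint from $Z$. The new copy of $\alpha$ is
not contained in $Z$, so it is disjoint from $Z$. Thus we get more than $l$
disjoint copies of $\alpha$ in $M$.
\end{proof}

\begin{definition}
Choose integers $\mu(\beta)$ recursively so that $\mu(\beta)>2m(\beta)$ and
\[
\mu(\beta)>|K_\alpha|+m(\beta)+m(\alpha,\beta,\mu(\alpha))
\quad\text{for every $\alpha$ earlier than $\beta$.}
\]
Let $\bL_\mu$ be the class of those $N\in\bL$ in which:
\begin{enumerate}
\item for each symbol $S$ and each $F$, at most one $z$ satisfies $S(F,z)$;
\item for each code $\beta$, there are at most $\mu(\beta)$ disjoint copies with
any one base.
\end{enumerate}
\end{definition}

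Both conditions are universal, since the quantifier over $e$ can be eliminated in
$T_0$. So $\bL_\mu$ is elementary and closed under strong substructures and unions
of strong chains.

\subsection{Amalgamation}

\begin{lemma}\label{onepoint}
$O\in\bL_\mu$. A one-point extension of $M\in\bL_\mu$ lies in $\bL_\mu$, provided
that, if an edge $S(F,z)$ is added, no $z'\in M$ satisfies $S(F,z')$.
\end{lemma}

\begin{proof}
The first assertion is Lemma~\ref{many}(3) with $E=\emptyset$. For the second,
suppose there are $\mu(\beta)+1$ disjoint copies with one base. By
Lemma~\ref{many}(3) they lie in $M\cup\{z\}$. All but one lie in $M$, so the base
is over $M$. As $M\in\bL_\mu$, one copy is not in $M$. By Lemma~\ref{dichotomy} it
is $\{z\}$, and it has rank $1$ over $M$. Since $\Delta(\emptyset)=0$, the
template has an edge meeting $K$, and its image must be $S(F,z)$. The other copies
then give points $z'\in M$ with $S(F,z')$.
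\end{proof}

\begin{lemma}\label{amalg}
Let $D\le M$ and $D\le A$ in $\bL_\mu$, where $(A,D,\emptyset)$ is a primitive
template. Then either $A$ embeds strongly in $M$ over $D$, or the free amalgam $N$
lies in $\bL_\mu$.
\end{lemma}

\begin{proof}
Suppose first that $S(F,z)$ and $S(F,z')$ hold in $N$ with $z\ne z'$. Each of
these edges is in $M$ or in $A$. So $F$ is taken from $D$, and we may assume
$z\in M-D$ and $z'\in A-D$. As $D$ is strong, both points give equality in
Lemma~\ref{ineq}(2), with rank $1$ over $D$. Hence
$A=\gen{D,z'}\cong\gen{D,z}\le M$ by Lemma~\ref{unique}.

Now suppose there are $\mu(\beta)+1$ disjoint copies with base $(B',e)$. By
Lemma~\ref{many}(3), they and $B'$ lie in $M\cup A$. More than $m(\beta)$ of them
meet $M$, or more than $m(\beta)$ meet $A$. In the first case the base is over
$M$. Some copy $hK$ is not in $M$, so by Lemma~\ref{dichotomy} it lies in $A-D$
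and is generic over $M$. Every point of $B'$ is on an edge meeting $hK$, so
$B'\subseteq D$. Since $hK$ is independent from $M$ over $D$, we also get
$e\in\acl_0(D)$. The second case is symmetric, so in both the base is over $D$.

As $M$ and $A$ lie in $\bL_\mu$, one copy lies in $A-D$ and another in $M-D$. By
Lemmas~\ref{dichotomy} and~\ref{unique} they generate isomorphic strong extensions
of $D$, with predimension $\delta(D)$. The first of these is $A$, by primitivity.
\end{proof}

\begin{lemma}\label{steps}
A strong extension $D\le A$ of f.g.\ members of $\bL$ is a finite chain of strong
extensions $D'\le A'$ of three kinds:
\begin{enumerate}
\item[(i)] $A'=\gen{D',z}$ and $\delta(A')=\delta(D')+1$;
\item[(ii)] $A'=\gen{D',z}$ with $z\in\acl_0(D')-D'$;
\item[(iii)] $(A',D',\emptyset)$ is a primitive template.
\end{enumerate}
In {\rm(i)} and {\rm(ii)}, $A'$ is the one-point extension with no new edge, and
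is determined by the $T_0$-type of $z$ over $D'$.
\end{lemma}

\begin{proof}
Let $C$ be a finite admissible subset of $A$ containing generators of $D$. We use
induction on $|C-D|$, and assume $D\ne A$. If some $z\in C$ has $d(z/D)=1$, then
$\gen{D,z}$ is a step of kind (i). Otherwise $\delta(A)=\delta(D)$. By
Lemma~\ref{strong}(2), every intermediate f.g.\ structure with this predimension
is generated by a subset of $C$. Take a minimal one properly containing $D$. It is
primitive, and by Lemma~\ref{ineq}(2) it is of kind (ii) or (iii). The last
assertion follows from Lemmas~\ref{ineq}(2) and~\ref{unique}.
\end{proof}

The f.g.\ members of $\bL_\mu$ therefore have amalgamation for strong embeddings.
It suffices to amalgamate $M\ge D$ with one step over $D$. For (iii) use
Lemma~\ref{amalg}. For (ii), either $M$ realizes the $T_0$-type of $z$ over $D$,
or we adjoin a realization by Lemma~\ref{onepoint}. For (i), adjoin
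$z\notin\acl_0(M)$ with no edge. Then $d(z/D)=1$ by Lemma~\ref{sources}.

By Lemma~\ref{unique} there are only countably many f.g.\ members, and $O$ is
strong in all of them. So there is a countable $M_\mu\in\bL_\mu$ that is
\emph{rich}: whenever $D\le M_\mu$ and $D\le A\in\bL_\mu$ are f.g., $A$ embeds
strongly in $M_\mu$ over $D$. Steps of kind (ii) show that $M_\mu$ is
algebraically closed in $\MM$, and so is a model of $T_0$. Let $T^+$ be the
$\tau^+$-theory of $M_\mu$.

\subsection{Saturated models are rich}

\begin{lemma}\label{ext}
For each code $\alpha$ there is a formula $\ext_\alpha$ with the following
property. Let $M\in\bL_\mu$ be a model of $T_0$, and let $(B',e)$ be over $M$.
Then $M\models\ext_\alpha(B',e)$ if and only if some strong extension of $M$ in
$\bL_\mu$ has a copy of $\alpha$ that has this base and is disjoint from $M$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{dichotomy} and~\ref{complete}, such an extension exists exactly
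when Construction~\ref{four-ext}(4) applies and the completion $N$ of
$E=M\cup hK$ lies in $\bL_\mu$.

The set $E$ is $M$ with finitely many new points. It is interpretable in $M$,
uniformly in $(B',e)$, along with its edges and the equations between terms of any
bounded depth over it. So is each $T_0$-formula on $E$, because rank is definable
and $\varphi(\ybar,e)$ has degree $1$. Hence each of the following is a first
order condition on $(B',e)$:
\begin{itemize}
\item the construction applies;
\item (E4) holds, which by Lemma~\ref{transfer} concerns finitely many tests;
\item the finitely many new $S$-edges respect uniqueness;
\item for a given code $\beta$, there are no $\mu(\beta)+1$ disjoint copies with
one base and with $hW\subseteq E$.
\end{itemize}
By Lemma~\ref{many}(3), the last condition is the whole bound for $\beta$ in $N$.

It remains to see that, when $N\in\bL$, this bound is automatic for $\beta$ later
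than $\alpha$. Take $\mu(\beta)+1$ disjoint copies in $E$ with one base. At most
$|K_\alpha|$ of them meet $hK$. So more than
$m(\beta)+m(\alpha,\beta,\mu(\alpha))$ lie in $M$, and their base is over $M$.
Some copy is not in $M$, and by Lemma~\ref{dichotomy} it is contained in $hK$.
This contradicts Lemma~\ref{interfere}.
\end{proof}

\begin{theorem}\label{sm}
Every $\omega$-saturated model of $T^+$ is rich, and isomorphisms between f.g.\
strong substructures of such models are elementary. The theory $T^+$ is strongly
minimal, and $d$ is its dimension function.
\end{theorem}

\begin{proof}
No $\ext_\alpha$ has a solution $(B',e)$ in $M_\mu$. To see this, take a f.g.\
$D\le M_\mu$ with $e\in\dcl_0(D)$ that contains $B'$ and a maximal disjoint family
of copies. A copy disjoint from $M_\mu$, in a strong extension in $\bL_\mu$, would
generate a strong extension of $D$. Richness would then contradict maximality.

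Let $N\models T^+$ be $\omega$-saturated. It lies in $\bL_\mu$, is a model of
$T_0$, and has no solution of any $\ext_\alpha$. The condition
$d(x_1,\dots,x_n)=n$ is a partial type realized in $M_\mu$, so $N$ has infinite
$d$-dimension. Thus steps of kind (i) over a f.g.\ $D\le N$ embed strongly in $N$.
So do steps of kind (ii), since $N\models T_0$, and steps of kind (iii), by
Lemmas~\ref{amalg} and~\ref{ext}. Hence $N$ is rich, and the assertion about
isomorphisms follows by back and forth.

Fix a f.g.\ $D\le N$. The infinitely many $z$ with $d(z/D)=1$ all have the same
type over $D$. If $d(z/D)=0$, then $\icl(D,z)$ is reached from $D$ by steps of
kinds (ii) and (iii). These steps are algebraic, because there are only finitely
many copies with a given base. Indeed, let $X\le N$ be f.g., with the base over
$X$, and let $X$ contain a maximal disjoint family of copies. Every copy meets
$X$, so it lies in $X$ by Lemma~\ref{dichotomy}. By Lemma~\ref{locate}, all the
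copies lie in one finite admissible subset of $X$. So there is exactly one
non-algebraic $1$-type over $D$, and the theorem follows.
\end{proof}

\section{Eliminating Quantifiers and Imaginaries}\label{elim}

Let $T$ be the reduct of $T^+$ to $\tau$. The next theorem shows that $T^+$ is a
definitional expansion of $T$. It gives parts (1) and (3) of Theorem~\ref{main}.

\begin{theorem}\label{qe}
Every $\tau^+$-formula is equivalent modulo $T^+$ to a quantifier-free
$\tau$-formula.
\end{theorem}

\begin{proof}
Let $\abar$ and $\abar'$ be non-empty tuples with the same quantifier-free
$\tau$-type in an $\omega$-saturated model. It suffices to show that they have the
same type. Put $A=\icl(\abar)$. Then $(A,\emptyset,\abar)$ is a pointed template,
and its formula is some $\gamma_k$. The test $(k,\abar)$ is positive. This is an
atomic $\tau$-formula, so $(k,\abar')$ is positive too. Hence there is a copy $h$
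with $h\abar=\abar'$. The set $hK$ is normal, so
\[
d(\abar')\le\delta(\gen{hK})\le\delta(hK)\le\delta(K)=d(\abar).
\]
By symmetry $d(\abar)\le d(\abar')$, and equality holds throughout.

Thus $\gen{hK}$ is strong, $\rk(hK)=\rk(K)$, and $hK$ has no additional $S$-edges.
By the choice of $\varphi$, the map $h$ is $T_0$-elementary. By
Lemma~\ref{ineq}(1), $hK$ satisfies (A1), (A3) and (A4) in $\gen{hK}$. So $h$
extends to an isomorphism of the algebras $A$ and $\gen{hK}$, which transfers
(A2). By Lemma~\ref{unique} this is an isomorphism of structures, and by
Theorem~\ref{sm} it is elementary.
\end{proof}

\begin{theorem}\label{ei}
$T$ eliminates imaginaries.
\end{theorem}

\begin{proof}
A strongly minimal theory with infinite $\acl(\emptyset)$ weakly eliminates
imaginaries \cite[Lemma 1.6]{Pi99}. If it also codes finite sets of tuples, it
eliminates imaginaries \cite[1.6]{CF}. The $c_i$ show that $\acl(\emptyset)$ is
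infinite, so it suffices to code an $m$-element set $F$ of $l$-tuples.

By Lemma~\ref{onepoint} and richness, for each $j$ there is a unique $z=s_j(F)$
with $S^{m,l}_j(F,z)$. Put $J=2ml+1$. Suppose that $F\ne F'$ and
$s_j(F)=s_j(F')$ for all $j\le J$. Let $U$ consist of these $J$ values and the
coordinates of the members of $F$ and $F'$. Let $\Gamma$ consist of the $2J$
corresponding $S$-edges. For a finite admissible $C\supseteq U$ in $\gen U$,
Lemma~\ref{count} with $\Tscr=\emptyset$ gives
\[
\delta(C)\le2ml+J-2J<0,
\]
which is impossible. So $(s_1(F),\dots,s_J(F))$ is a code for $F$.
\end{proof}

\begin{theorem}\label{nogroup}
If $T_0$ is the theory of an infinite set, then $T$ interprets no infinite group
and is not locally modular.
\end{theorem}

\begin{proof}
We follow Hrushovski's argument for flat geometries \cite{Hr93}, which needs only
four sets. Suppose that a group of rank $n>0$ is interpretable over a finite set
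$Y$, and put $d_0=d(Y)$. By Theorem~\ref{ei} its elements can be taken to be
tuples. Let $a_0=1$, and let $a_1,a_2,a_3$ be independent generic elements. Put
$b_{ij}=a_i^{-1}a_j$ for $i<j$, and
\[
X_l=\icl(Y\cup\{b_{ij}:i,j\ne l\})\qquad(l=0,1,2,3).
\]
Then $\delta(X_l)=2n+d_0$. Any two of the $X_l$ have one $b_{ij}$ in common and
together have dimension $3n+d_0$. By Lemma~\ref{ineq}(3), their intersection has
predimension $n+d_0$ and lies in $\acl(Yb_{ij})$. The $b_{ij}$ are pairwise
independent over $Y$. So an intersection of three or four of the $X_l$ lies in
$\acl(Y)$, and, being strong, has predimension $d_0$. Lemma~\ref{ineq}(4) now
gives
\[
3n+d_0\le4(2n+d_0)-6(n+d_0)+4d_0-d_0=2n+d_0,
\]
a contradiction.

The geometry is not disintegrated. Otherwise each coordinate of a code for an
independent pair $\{a,b\}$ would lie in $\acl(a)\cup\acl(b)$. Being fixed when $a$
and $b$ are exchanged, it would lie in $\acl(\emptyset)$, although $a$ is
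algebraic over the code. A locally modular strongly minimal set that is not
disintegrated interprets an infinite group (\cite{Hr87}; see also
\cite[Chapter 5]{Pi96}). So $T$ is not locally modular.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\begin{proof}[Proof of Corollary~\ref{cor}]
For the first assertion, start from the theory of an infinite set. Replace $P$ by
the operation whose value at $(u,v)$ is $c_0$ if $P(u,v)$ holds and $c_1$
otherwise. The definable sets do not change, and $P$ is still given by an atomic
formula.

For the second, algebraically closed fields have the DMP \cite{Hr92}. If $D$ is
f.g.\ and strong and $d(z/D)=1$, then $f(z,\dots,z)\notin\acl_0(D,z)$, by
Lemma~\ref{ineq}(2) and (A4). So $f$ is not definable in the field, even with
parameters.
\end{proof}

\section{Further work}\label{further}

Lemma~\ref{ineq}(4) is the flatness inequality for four sets. Its proof extends to
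any fixed number of sets if the arity of $f$ is increased, but not to all numbers
at once. So our method leaves open the corresponding question for the class of
theories studied in \cite{BV}.

\begin{question}
Can a strongly minimal theory whose geometry is flat and not disintegrated
eliminate quantifiers in a finite vocabulary?
\end{question}

The DMP entered only through Lemma~\ref{codes}.

\begin{question}
Is every countable strongly minimal theory a reduct of a strongly minimal theory
that eliminates quantifiers in a finite vocabulary?
\end{question}

Algebraically closed fields have one further property that we have not
reproduced. After adding inverse, and the inverse of Frobenius in positive
characteristic, every definable function is piecewise given by terms.

\begin{question}
Suppose that a strongly minimal theory in a finite vocabulary eliminates
quantifiers and imaginaries, and that its definable functions are piecewise given
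by terms. Must it interpret a field?
\end{question}

\end{document}
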